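# Equivariant deformation rings of curves with large finite characteristic

Claude

*Autonomous unpublished manuscript*

Math. Subj. Class. (2020): 14H37, 14D15, 14G22

> **Abstract.** Let $p$ be an odd prime. We construct smooth projective curves in characteristic $p$, with an action of an elementary abelian $p$-group $G$, that lift to Artinian rings of characteristic $p^N$, with $N$ arbitrarily large, but do not lift to characteristic zero. The exponent $N$ can be taken of size $|G|^{1/2-o(1)}$. This solves a problem of Cornelissen, and shows that there is no "critical characteristic" from which liftability follows. Non-liftability comes from a count of moduli. The Artinian lifting is obtained by interpolating exponentially many non-integral actions in characteristic zero.

## Introduction.

Let $X$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $\rho:G\hookrightarrow\mathrm{Aut}(X)$ be a finite group of automorphisms. The deformations of $(X,\rho)$, including those in which $p\neq0$, are governed by one complete local $W(k)$-algebra $R_{X,\rho}$. The coarsest invariant of this ring is its characteristic
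$$\nu(X,\rho):=\mathrm{char}\,R_{X,\rho}.$$
It is zero exactly when $(X,\rho)$ lifts to characteristic zero. Otherwise it is a power of $p$, namely the largest characteristic of an Artinian ring to which the pair lifts.

The study of $R_{X,\rho}$ for wild actions was begun by Bertin and Mézard [BM]. Cornelissen and Kato [CK] treated $R_{X,\rho}/p$ for ordinary curves and arbitrary groups. Cornelissen and Mézard [CM] then computed $R_{X,\rho}$ for all weakly ramified actions. In that case $\nu\in\{0,p\}$, and the ring is flat over $W(k)$ if $\nu=0$ (cf. [C], Remark 3.2).

Beyond weak ramification, most work concerns the question whether $\nu=0$. This holds for cyclic groups, by Obus–Wewers [OW] and Pop [Po], and the recent preprints [H], [KR] treat dihedral groups. For elementary abelian groups the answer depends on the action; see [GM], [Mat], [Pa], [MPT].

In 2004, Cornelissen asked for an example with $\nu\notin\{0,p\}$ ([C], Problem 3.1). He observed that, if there were none, then $p^2$ would be a *critical characteristic*: a single lifting to an Artinian ring of characteristic $p^2$ would prove liftability to characteristic zero. To our knowledge, no example has been published. We show that neither $p^2$ nor any higher power of $p$ is critical.

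**Main Theorem** (cf. 7.2). *Let $p$ be odd, let $n$ be even and sufficiently large, and put $q=p^n$ and $N=\lfloor\sqrt q/n^4\rfloor$. There is a curve $X$ of genus $(q-1)(q-2)/2$ over $k$, with an action $\rho$ of $G=(\mathbf Z/p\mathbf Z)^n$, such that*

1. *$(X,\rho)$ lifts to a local Artinian $W(k)$-algebra of characteristic $p^N$;*
2. *$(X,\rho)$ does not lift to characteristic zero.*

*Thus $\nu(X,\rho)=p^r$ with $N\le r<\infty$. The quotient $G\backslash X$ is $\mathbf P^1$, and there is one branch point.*

So there is not even a critical characteristic that grows polynomially with $|G|$ and $g$. The situation is very different if one only allows quotients of discrete valuation rings: there, a lifting modulo $p|G|^2$ does imply liftability (1.3).

**Example.** The additive group $G=\mathbf F_q$ acts on the smooth plane curve
$$X^\circ:\quad z^q-z=x^{q-1}$$
by translation of $z$. The curves of the theorem are deformations of $X^\circ$. The pair $(X^\circ,G)$ lifts to characteristic zero, but its deformation ring has $p$-power torsion that is not killed by $p^{N-1}$ (7.3). So the flatness found in the weakly ramified case also fails, by an unbounded amount.

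The proof has two parts. In Part A we write down a family of deformations of $X^\circ$ in characteristic $p$. It has more moduli than the corresponding Hurwitz space in characteristic zero, so its general member does not lift.

In Part B we split the branch point into clusters, one for each subgroup of order $p$. Each cluster is lifted in one of two ways, labelled by a sign. Every choice of signs gives an action in characteristic zero, but with denominators. The denominators would disappear, and the reduction would be the given action, if the signs satisfied a certain system of linear equations. For the general member this system has no solution. Nevertheless, we can impose it on a suitable ring of functions of the signs without killing $p^{N-1}$.

Several ingredients are borrowed. The local model at a cluster is the Kummer–Artin–Schreier equation of Sekiguchi, Oort and Suwa [SOS]. Moore determinants are a standard tool for elementary abelian actions (cf. [MPT]). The gluing is a form of Cartan's lemma. The last step adapts an idea from proof complexity: the inverse of a suitable linear form on a Boolean cube has full degree, so that "subset sum" has no short Nullstellensatz refutation. See [IPS], [FSTW], and [BLRS] for positive characteristic.

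**Remark.** The method needs $p\neq2$, and the group grows with $N$. We do not determine the exact value of $r$.

**Convention.** From section 2 on, $p$ is odd, $n$ is even and large in terms of $p$, and
$$q=p^n,\quad h=q/p,\quad m=\sqrt q,\quad d=\frac{q-1}{p-1},\quad \kappa=\lfloor m/n\rfloor-1,\quad N=\lfloor m/n^4\rfloor .$$
Constants $c,C$, and those implied by $O(\cdot)$, depend only on $p$. Note that $m(\kappa+1)\le q/n$.

We take $G=\mathbf F_q\subset k$, with an $\mathbf F_p$-basis $\epsilon_1,\dots,\epsilon_n$ and trace-dual basis $\epsilon_1^*,\dots,\epsilon_n^*$. We identify $\sigma=\sum\sigma_i\epsilon_i$ with the vector $(\sigma_i)$. A *line* is one of the $d$ subgroups of order $p$ of $G$. For a vector $w$, put $\wp(w)=(w_i^p-w_i)_i$. Vectors $u=(u_0,\dots,u_{n-1})$ are indexed from $0$, with standard basis $\mathbf e_j$. For a scalar $\Theta$ we define the *shear*
$$\Sigma_\Theta(u)=u+\Theta\,u_{n-1}^2\,\mathbf e_0 .$$

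## PART A: CHARACTERISTIC $p$

## 1. Deformation functors

**1.1 The global and the local functor.** Let $A$ be a local Artinian $W(k)$-algebra with residue field $k$. A lifting of $(X,\rho)$ to $A$ is a smooth proper $A$-curve with a $G$-action, together with an equivariant identification of its special fibre with $X$. For $g\ge2$, the functor of isomorphism classes of liftings is pro-represented by a complete Noetherian local ring $R_{X,\rho}$ ([BM], §2). Similarly, a lifting of an action on $k[[t]]$ is an action on $A[[t]]$ by $A$-automorphisms that reduces to it.

**1.2 Localization.** Completion maps the global functor to the product of the local functors of the stabilizers, one for each branch point. This morphism is formally smooth ([BM], 3.3.4). In particular, $(X,\rho)$ lifts to $A$ if all its local actions do.

The next proposition is only included for comparison. It is an analogue of Maranda's theorem on lattices [Mar].

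**1.3 Proposition.** *Let $\mathcal O$ be a discrete valuation ring of characteristic zero, finite over $W(k)$, with uniformizer $\pi$. An action of $G$ on $k[[t]]$ that lifts to $\mathcal O/\pi|G|^2$ also lifts to $\mathcal O$.*

*Proof.* For $a\in\pi\mathcal O$, let $\Gamma(a)$ be the group of automorphisms of $\mathcal O[[t]]$ congruent to the identity modulo $a$. Then $1+a\delta\mapsto\delta$ identifies $\Gamma(a)/\Gamma(a^2)$ with the derivations of $(\mathcal O/a)[[t]]$.

Suppose we have a lifting modulo a non-zero $a\in\pi|G|^2\mathcal O$, with obstruction $2$-cocycle $1+a\delta(\sigma,\tau)$. Put $b=a/|G|$. The obstruction to lifting its reduction modulo $b$ to $\mathcal O/b^2$ is $|G|$ times the class of $\delta$ modulo $b$, hence zero. We obtain a lifting modulo $b^2\in\pi a\mathcal O$ that agrees with the given one modulo $b$. Iterating gives a convergent sequence. □

**1.4 Moore matrices.** For a row vector $Q=(Q_1,\dots,Q_n)$ and $e\in\{1,p\}$, let $M_e(Q)$ be the square matrix with entry $Q_i^{ep^j}$ in row $j\in\{0,\dots,n-1\}$ and column $i$. For $\tau\in\mathbf Z^n$ put $Q_\tau=\sum\tau_iQ_i$. Moore's identity says that, in $\mathbf Z[Q]$,
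$$\det M_e(Q_1,\dots,Q_n)\equiv\pm\det M_e(Q_2,\dots,Q_n)\prod_\tau Q_\tau^e\pmod p,\tag{1.4.1}$$
where $\tau=(1,\tau_2,\dots,\tau_n)$ with $0\le\tau_i<p$. So modulo $p$, and up to a factor in $\mathbf F_p^*$, the determinant is the product of the $Q_\tau^e$ over generators $\tau$ of the lines of $\mathbf F_p^n$.

## 2. Moduli of liftable Artin–Schreier covers

**2.1 The curves $X_f$.** Let $\mathcal F$ be the variety of vectors $f\in k[x]^n$ of degree $q-1$, involving only exponents prime to $p$, whose $n$ coefficients of $x^{q-1}$ are linearly independent over $\mathbf F_p$. Let $X_f$ be the smooth projective model of $\wp(w)=f(x)$, with the action $w\mapsto w+\sigma$.

This cover is branched only at infinity, where every non-trivial character of $G$ has Artin conductor $q$. Hence $2g-2=-2q+q(q-1)$, that is, $g=(q-1)(q-2)/2$.

**2.2 Proposition.** *The $f\in\mathcal F$ with $\nu(X_f,G)=0$ lie in a closed subset of dimension at most $pd-1$.*

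*Proof.* If $\nu=0$, then $R_{X,\rho}$ maps to the integers of a finite extension of $W(k)[1/p]$. By Grothendieck's existence theorem, $X_f$ is then the reduction of a $G$-curve in characteristic zero. The quotient of that curve has genus zero, since $\ell$-adic cohomology specializes equivariantly. Its stabilizers are cyclic, so by the Hurwitz formula it has $q(q-1)/(q-h)=pd$ branch points.

There are finitely many $G$-covers with given branch points. So these curves lie in a closed subset of dimension at most $pd-3$ of the generic fibre of the moduli scheme $M_g$ over $W(k)$. The special fibre of its closure also has dimension at most $pd-3$.

After stratifying $\mathcal F$ and passing to finite covers of the strata, $f\mapsto[X_f]\in M_g$ is a morphism. Its fibres have dimension at most $2$. Indeed, a curve of genus $g$ has finitely many $G$-actions, and the action determines $f$ once the affine coordinate $x$ is chosen. □

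## 3. A family with too many moduli

**3.1 The parameters.** Put $y=1/x$. Let $S$ be the irreducible variety of triples $\xi=(V,\phi,\theta)$, where

- $V:G\to k[y]$ is additive, with values of degree $<h$;
- $\phi=(\phi_0,\dots,\phi_{n-1})$, where $\phi_j\in k[y]$ has degree $<p^{j+1}$ and involves only exponents prime to $p$, and $\phi_{n-1}'(0)\neq0$;
- $\theta=\sum_{j=0}^m\theta_jy^{-j-1}$ with $\theta_j\in k$.

In this section, put $Q_i=y(\epsilon_i+y^\kappa V(\epsilon_i))$ and $M_e=M_e(Q)$. Dividing row $j$ of $M_e$ by $y^{ep^j}$ gives a matrix in $GL_n(k[[y]])$. So column $j$ of $M_e^{-1}$ has a pole of order $ep^j$. Define
$$f=M_p^{-1}\big(\phi-\theta^p\phi_{n-1}^2\mathbf e_0\big)\in k((y))^n.\tag{3.1.1}$$
Recall that $\sum_i\epsilon_i^{p^l}\epsilon_i^*$ equals $1$ if $n\mid l$, and $0$ otherwise. It follows that the leading term of $f$ is $\phi_{n-1}'(0)(\epsilon_i^*)_i\,y^{1-q}$.

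Hence $f$ is congruent modulo $\wp(k((y))^n)$ to a unique $f_\xi\in\mathcal F$. Write $X_\xi=X_{f_\xi}$. The map $\xi\mapsto f_\xi$ becomes a morphism after composition with a power of Frobenius. The point $\xi^\circ=(0,y\mathbf e_{n-1},0)$ gives $f^\circ=(\epsilon_i^*x^{q-1})_i$, which is the curve $X^\circ$, with $z=\sum\epsilon_iw_i$.

**3.2 Local equations.** In the coordinates $u=M_1w$, the action and its invariants are
$$\alpha_\sigma(u)=u+M_1\sigma,\qquad I(u)=M_p\,\wp(M_1^{-1}u).$$
We twist them by shears:
$$\bar\Phi_\sigma=\Sigma_\theta\circ\alpha_\sigma\circ\Sigma_\theta^{-1},\qquad \bar J=\Sigma_{\theta^p}\circ I\circ\Sigma_\theta^{-1}.$$

**3.3 Lemma.** *The maps $\bar\Phi_\sigma$ and $\bar J$ have coefficients in $k[[y]]$, and $\bar\Phi_\sigma\equiv\mathrm{id}$ modulo $y$. The components of $\bar J-\phi$, together with $u_0$, form a regular system of parameters of $k[[y,u]]$. The ring $k[[y,u]]/(\bar J-\phi)$, with the action $\bar\Phi$, is the completed local ring of $X_\xi$ at infinity.*

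*Proof.* Component $j$ of $M_1\sigma$ is divisible by $y^{p^j}$, and $\theta y^h\in yk[[y]]$. This proves the claims about $\bar\Phi_\sigma$.

We have $I_j=u_j^p-u_{j+1}$, where $u_n$ stands for $\sum_iQ_i^q(M_1^{-1}u)_i$. This linear form is divisible by $y^{q-h}$. Put $\ell=u_n\circ\Sigma_\theta^{-1}$. Then
$$\bar J_0=u_0^p-u_1+\theta^p\ell\,(\ell-2u_{n-1}^p),\qquad \bar J_{n-1}=u_{n-1}^p-\ell,$$
and $\bar J_j=u_j^p-u_{j+1}$ for the other $j$. Both $\ell$ and $\theta^p\ell$ are divisible by $y^2$.

So the linear parts of the components of $\bar J-\phi$ are $-u_{j+1}-\phi_j'(0)y$ for $j<n-1$, and $-\phi_{n-1}'(0)y$. Hence the quotient ring is $k[[u_0]]$. Modulo $y$ it is $k[u_0]/(u_0^q)$, so it has degree $q$ over $k[[y]]$. In its fraction field, $w=M_1^{-1}\Sigma_\theta^{-1}(u)$ satisfies $\wp(w)=f$, and $\bar\Phi_\sigma$ translates $w$ by $\sigma$. □

**3.4 Proposition.** *For all $\xi$ in a dense open subset of $S$, we have $\nu(X_\xi,G)\neq0$.*

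*Proof.* Let $S'\subset S$ be the irreducible subvariety on which
$$Q_i=\sum_{j=0}^{n-1}\eta_j\cdot(y\epsilon_i)^{p^j},$$
with $\eta_0=1$ and, for $j\ge1$, $\eta_j$ in the span of the $y^{-l}$ with $1\le l\le p^j-\kappa-1$. Counting the coefficients of $\eta$, $\phi$ and $\theta$ gives
$$\dim S'\ge\big(d-1-(n-1)(\kappa+1)\big)+(q-1)+(m+1)\ge d+q-1=pd .$$
We will show that $\xi^\circ$ is the only point of $S'$ with $f_\xi=f^\circ$. Then the image of $S$ in $\mathcal F$ has dimension at least $pd$, and the result follows from 2.2.

Suppose that $f=f^\circ+\wp(b)$, where $b\in k((y))^n$ has pole order $r\ge0$. Multiplying by $M_p$ gives
$$\big(\phi-\theta^p\phi_{n-1}^2\mathbf e_0\big)_j\equiv y\,\eta_{n-1-j}^{p^{j+1}}\pmod{y^{p^{j+1}-pr}k[[y]]}.\tag{3.4.1}$$

First assume $r>0$. Let $\langle\cdot\rangle$ denote the part of a Laurent series with exponents divisible by $p$. This operation is $k((y^p))$-linear. Then $\langle f\rangle=\langle\wp(b)\rangle$ has a pole of order exactly $pr$. On the other hand, by (3.1.1),
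$$\langle f\rangle=-\theta^p\langle\phi_{n-1}^2\rangle M_p^{-1}\mathbf e_0.\tag{3.4.2}$$
As $y^p$ divides $\langle\phi_{n-1}^2\rangle$, we get $r\le m+1$.

Now (3.4.1) for $j=n-1$ says $\phi_{n-1}\equiv y$ modulo $y^{q-pr}$. Since $p\neq2$, it follows that $y^{q-pr}$ divides $\langle\phi_{n-1}^2\rangle$. So (3.4.2) has order at least $q-p(2m+3)>0$, a contradiction.

Thus $r=0$. For $j=n-1$, (3.4.1) gives $\phi_{n-1}=y$. For $0<j<n-1$, its right hand side has only negative exponents, so $\phi_j=\eta_{n-1-j}=0$. For $j=0$ it reads $\phi_0\equiv y^2\theta^p+y\eta_{n-1}^p$ modulo $y^p$. The two terms on the right have negative exponents, in different classes modulo $p$. So $\phi_0=\theta=\eta_{n-1}=0$. □

## PART B: MIXED CHARACTERISTIC

## 4. Splitting the branch point

**4.1 Blocks.** A *block* is a one-dimensional $\mathbf F_m$-subspace $B$ of $G=\mathbf F_q$. The value $\beta_B=\sigma^{m-1}$, for $0\neq\sigma\in B$, identifies the blocks with the $(m+1)$-st roots of unity. We also write $\beta_B$ for the Teichmüller lift.

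Fix $\xi=(V,\phi,\theta)\in S$, and let $V_0:G\to k$ be the constant term of $V$. We impose the following non-empty open condition:

(4.1.1) The value $V_0(\sigma)/\sigma$ is different for different lines $\mathbf F_p\sigma$ in the same block.

**4.2 The coefficient ring and the points $b_T$.** Put
$$K=2(h-1)+2\kappa(m/p-1)-m,\qquad\mathcal O=W(k)[s]/(s^{K(p-1)}+p),\qquad\lambda=s^K.$$
Normalize the valuation by $v(s)=1$. Then $\lambda^{p-1}=-p$, and
$$v(\lambda)=2h+O(q/n),\qquad v(p)=2(p-1)h+O(q/n).\tag{4.2.1}$$
In particular, $q\le v(p)\le2q$. A hat denotes a lift to $W(k)$ or $W(k)[y]$. From now on,
$$Q_i=y\big(\hat\epsilon_i+y^\kappa\widehat{V(\epsilon_i)}\big)-s\,\hat\epsilon_i^{\,m},\qquad M_e=M_e(Q).$$
Modulo $s$, these are the objects of section 3.

Let $\tau\in\mathbf Z^n$ have non-zero image $\sigma\in B$. By Weierstrass preparation, $Q_\tau$ is $y-b_\tau$ times a unit of $\mathcal O[[y]]$. Modulo $p$, the root $b_\tau$ depends only on the line $\mathbf F_p\sigma$, and
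$$b_\tau\equiv s\beta_B-(s\beta_B)^{\kappa+1}V_0(\sigma)/\sigma\pmod{s^{\kappa+2}}.\tag{4.2.2}$$
So for different lines, $v(b_\tau-b_{\tau'})$ is $\kappa+1$ if they lie in one block, and $1$ otherwise.

For each line $T$, choose $g_T\in GL_n(\mathbf Z)$ such that the first column of $g_T^{-1}$ reduces to a generator $\sigma_T$ of $T$. Put $Q^T=Qg_T^{-1}$ and $M_{T,e}=M_e(Q^T)$, so that
$$M_{T,e}\,g_T\equiv M_e\pmod p.\tag{4.2.3}$$
Let $Q_T$ be the first entry of $Q^T$, and $b_T$ its root. Let $P_T$ be the product of the $Q^T_\tau$ over the $\tau\neq(1,0,\dots,0)$ occurring in (1.4.1). It has $h-1$ factors, of which $m/p-1$ belong to the block of $T$. Define
$$H_T=\frac{\lambda}{2Q_TP_T^2},\qquad\gamma_T=\mathop{\mathrm{Res}}_{y=b_T}H_T\,dy=\frac{\lambda}{2Q_T'(b_T)P_T(b_T)^2}.$$
The integer $K$ was chosen so that $v(\gamma_T)=-m$.

**4.3 Rings of functions.** Put $y_T=(y-b_T)/s^{\kappa+2}$. The closed discs $|y_T|\le1$ are disjoint. Let $\Omega$ be the open unit disc with the open discs $|y_T|<1$ removed. We use the following rings:

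- $\mathcal D_T=\mathcal O\langle y_T\rangle$ and $\mathcal C_T=\mathcal O\langle y_T,y_T^{-1}\rangle$, for the small disc and its boundary circle;
- $\mathcal H$, the analytic functions on $\Omega$, defined over $\mathcal O[1/s]$, that are bounded by $1$;
- $\mathcal C_\infty$, the $s$-adic completion of $\mathcal O[[y]][1/y]$.

There are restriction maps from $\mathcal H$ to $\mathcal C_T$ and to $\mathcal C_\infty$. The Mittag-Leffler decomposition (cf. [FP], §2.2) reads
$$\mathcal H=\mathcal O[[y]]\oplus\mathcal P,\qquad\mathcal P=\bigoplus_Ty_T^{-1}\mathcal O\langle y_T^{-1}\rangle .$$
The $T$-component of a function is the principal part $\mathrm{pp}_T$ of its image in $\mathcal C_T$. So an element of $\mathcal H[1/s]$ that restricts to $\mathcal D_T[1/s]$ for all $T$ lies in $\mathcal O[[y]][1/s]$.

**4.4 Lemma.** *Let $e\in\{1,p\}$.*

(a) *$M_e$ and $M_{T,e}$ are invertible over $\mathcal H[1/s]$. At a point $y\in\Omega$, with $t=\min(v(y),1)$, column $j$ of either inverse has valuation at least $-tep^j-O(q/n)$.*

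(b) *Dividing the first column of $M_{T,e}$ by $Q_T^e$ gives a matrix that is invertible over $\mathcal D_T[1/s]$.*

(c) *In $\mathcal C_T[1/s]$, the last entry of the first row of $M_{T,e}^{-1}$ is $\pm(Q_TP_T)^{-e}(1+\delta)$, with $v(\delta)\ge v(p)-O(q/n)$.*

*Proof.* At $y\in\Omega$, all $Q_\tau$ have valuation at least $t$. For $\tau\not\equiv0$ modulo $p$, equality holds outside at most one block. In that block, the valuation is at most $t+\kappa+1$. So the product of the $Q_\tau^e$ over all lines has valuation $edt+O(q/n)$.

By 1.4, the determinant differs from a unit multiple of this product by $p$ times a form of degree $ed$ in $Q$. That error has valuation at least $v(p)+edt$. The cofactors of row $j$ are forms of degree $e(d-p^j)$. Now (a) is Cramer's rule, and (c) follows in the same way from (1.4.1).

For (b), apply the same estimate on the disc $|y_T|\le1$ to $\det M_{T,e}/Q_T^e$. This is a form of degree $e(d-1)$, congruent modulo $p$ to a unit times the product over the lines other than $T$. □

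**4.5 Moderate and negligible series.** The errors below have valuation of order $q$, whereas the denominators that remain have valuation $O(q/n)$. The following terms keep track of this.

Let $\mathcal R$ be one of the rings in 4.3. Consider power series over $\mathcal R[1/s]$ in a finite set of variables $U$.

- A series is *negligible* if it lies in $\varpi\mathcal R[[\varpi U]]$, where $\varpi=s^{\lfloor cq\rfloor}$ for a constant $c>0$.
- A series is *moderate* if it is the sum of a negligible series and a polynomial of degree at most $C$ whose coefficients have valuation at least $-Cq/n$.

A map is called negligible or moderate if its components are. For large $n$ the following rules hold, with new constants that depend only on the old ones.

(i) Sums and products of two moderate series are moderate. The product of a moderate and a negligible series is negligible.

(ii) Substituting moderate series into a moderate series gives a moderate series. A negligible change in any of them changes the result negligibly.

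(iii) A map $u\mapsto u+(\text{negligible})$, possibly depending on further variables, has an inverse of the same form.

Rule (i) is immediate. For (ii), the polynomial part is handled by (i). For the negligible part, note that $\varpi Y$ is negligible, with a smaller $c$, whenever $Y$ is moderate. For (iii), note that in the variables $\varpi U$ the map is integral and congruent to the identity modulo $\varpi^2$.

These substitutions are compositions of analytic maps between polydiscs, so they are associative. We only use compositions of bounded length, so all constants remain independent of $n$.

## 5. Gluing in characteristic zero

**5.1 The action over $\Omega$.** Let $F$ be the Lubin–Tate group over $\mathbf Z_p$ with $[p](z)=pz+z^p$ (see [LT]). This polynomial is odd, so $[-1](z)=-z$. Hence neither the group law nor any endomorphism $[l]$ has quadratic terms.

By Lubin–Tate theory there is an isomorphism $E:F\to\hat{\mathbf G}_m$ over $\mathbf Z_p$ with $E(z)=1+z+\cdots$. From $E(z)E(-z)=1$ we get
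$$E(z)=1+z+\tfrac12z^2+\cdots .$$
Moreover, $[p](\lambda w)=\lambda^p(w^p-w)$. So $\sigma\mapsto[\sigma](\lambda):=([\sigma_i](\lambda))_i$ identifies $G$ with the $p$-torsion of $F^n$. Define
$$\alpha_\sigma(u)=\lambda^{-1}M_1\big(\lambda M_1^{-1}u+_F[\sigma](\lambda)\big),\qquad I(u)=M_p\,\wp(M_1^{-1}u).$$
The $\alpha_\sigma$ form an action of $G$, and $I\circ\alpha_\sigma=I$. Since $M_e\in GL_n(\mathcal C_\infty)$, these maps have components in $\mathcal C_\infty\langle u\rangle$. Modulo $s$ they become the maps of 3.2.

We will use the following estimate.

(5.1.1) *Let $w$ be a vector of affine-linear forms in $u$, with coefficients of valuation at least $-eh-O(q/n)$. Let $Y$ be a power series over $\mathcal O$ without terms of degree $<3$. Then $\lambda^{-e}Y(\lambda^ew)$ is negligible.*

Indeed, by (4.2.1), a term of degree $r\ge3$ contributes valuation at least
$$2eh(r-1)-ehr-O(rq/n)\ge rh/4 .$$
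The estimate persists if the coefficient of such a term is a polynomial over $\mathcal O$, of degree at most $pr$, in further variables.

By (5.1.1) and 4.4(a), $\alpha_\sigma$ is moderate over $\mathcal H$. The same holds for $I$. Namely, $I_j-(u_j^p-u_{j+1})$ is $p$ times a form of degree $p$ in $M_1^{-1}u$ over $\mathcal O[y]$. So it has valuation at least $(p-2)h-O(q/n)$. The form $u_n=\sum_i Q_i^q(M_1^{-1}u)_i$ is moderate by 4.4(a).

**5.2 The charts at $b_T$.** Introduce variables $a=(a_T)$, one for each line. They will later be specialized to signs. The matrix $g_T$ defines an automorphism $[g_T]$ of $F^n$. For $e\in\{1,p\}$, put $\omega=[g_T](\lambda^eM_e^{-1}u)$, and define
$$\tilde w_1=\frac{E(a_T^e\omega_1)-1}{a_T^e\lambda^e},\qquad\tilde w_i=\frac{\omega_i}{\lambda^e}\quad(i\ge2),\qquad\varphi_{T,e}(u)=M_{T,e}\,\tilde w .$$
Finally, put
$$\Theta=\sum_T\frac{a_T\gamma_T}{y-b_T}.$$
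This is a moderate linear form in $a$ over $\mathcal H$.

**5.3 Lemma.**

(a) *There is a moderate map $\Xi_{T,e}$ over $\mathcal D_T$, with moderate inverse over $\mathcal D_T$, such that $\varphi_{T,e}-\Xi_{T,e}\circ\Sigma_{\Theta^e}$ is negligible over $\mathcal C_T$. In particular, $\varphi_{T,e}$ is moderate and has a moderate inverse.*

(b) *For $a_T=\pm1$, the maps $\varphi_{T,1}\circ\alpha_\sigma\circ\varphi_{T,1}^{-1}$ and $\varphi_{T,p}\circ I\circ\varphi_{T,1}^{-1}$ are moderate over $\mathcal D_T$.*

*Proof.* (a) Write $\approx$ for equality up to a negligible series. Put $u'=M_{T,e}g_TM_e^{-1}u$. By (4.2.3), the coefficients of $u'-u$ have valuation at least $v(p)-ph-O(q/n)$. This is $(p-2)h-O(q/n)$, so $u'\approx u$. By (5.1.1),
$$\varphi_{T,e}(u)\approx u'+\tfrac12a_T^e\lambda^e\,(M_{T,e}^{-1}u')_1^2\;\sum_jQ_T^{ep^j}\mathbf e_j .$$

By 4.4(a), the quadratic form $\lambda^e(M_{T,e}^{-1}u)_1^2$ is moderate, so we may replace $u'$ by $u$. Apart from the coefficient of $u_{n-1}^2$, its coefficients have valuation at least $e(h-h/p)-O(q/n)$, so they may be dropped. The coefficient of $u_{n-1}^2$ is given by 4.4(c). The term $j=n-1$ may also be dropped, because $v(Q_T^{eh})\ge h$. Using $2^e\equiv2$ modulo $p$, we find
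$$\varphi_{T,e}(u)\approx u+u_{n-1}^2\,(a_TH_T)^e\sum_{j\le n-2}Q_T^{e(p^j-1)}\mathbf e_j .$$

The function $H_T$ has a simple pole at $b_T$ and no other pole in the disc. So $a_TH_T-\Theta$, and $H_TQ_T^{p^j-1}$ for $j\ge1$, are holomorphic there. Also $(a_TH_T)^e\approx\Theta^e+(a_TH_T-\Theta)^e$. Hence we can take
$$\Xi_{T,e}(u)=u+u_{n-1}^2\Big((a_TH_T-\Theta)^e\mathbf e_0+\sum_{j=1}^{n-2}\big(a_TH_TQ_T^{p^j-1}\big)^e\mathbf e_j\Big).$$
Its inverse is obtained by changing the sign of the second term. The last assertion follows from 4.5(iii).

(b) Both maps are moderate over $\mathcal C_T$. It suffices to show that their coefficients lie in $\mathcal D_T[1/s]$. By 4.4(b), we may check this in the linear coordinates $(Q_T^e\tilde w_1,\tilde w_2,\dots,\tilde w_n)$.

For $a_T=\pm1$, the map $z\mapsto E(a_Tz)$ is a homomorphism. So $\sigma$ multiplies $1+a_T\lambda\tilde w_1$ by a $p$-th root of unity $\zeta$. That is,
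$$Q_T\tilde w_1\longmapsto\zeta\,Q_T\tilde w_1+Q_T\,\frac{\zeta-1}{a_T\lambda}.$$
For $i\ge2$, it sends $\tilde w_i$ to a power series in $\tilde w_i$ over $\mathcal O$.

Since $[g_T]$ commutes with $[p]$, the map $I$ has components
$$Q_T^p\,\frac{(1+a_T\lambda\tilde w_1)^p-1}{a_T\lambda^p}\qquad\text{and}\qquad\tilde w_i^p-\tilde w_i\quad(i\ge2).$$
The first one is a polynomial in $Q_T\tilde w_1$ and $Q_T$. □

**5.4 Proposition.** *There are negligible maps $\psi_1,\psi_p$ over $\mathcal H$, in the variables $u,a$, with the following property. Put*
$$\Psi_e=(\mathrm{id}+\psi_e)\circ\Sigma_{\Theta^e},\qquad\Phi_\sigma=\Psi_1\circ\alpha_\sigma\circ\Psi_1^{-1},\qquad J=\Psi_p\circ I\circ\Psi_1^{-1}.\tag{5.4.1}$$
*Then for every $a\in\{\pm1\}^d$, the coefficients of $\Phi_\sigma$ and $J$ lie in $\mathcal O[[y]][1/s]$.*

*Proof.* Fix $e$. By 5.3(a),
$$\Sigma_{\Theta^e}\circ\varphi_{T,e}^{-1}\circ\Xi_{T,e}=\mathrm{id}+\varepsilon_T,\qquad\varepsilon_T\in\varpi\,\mathcal C_T[[\varpi u,\varpi a]]^n,$$
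with one $\varpi$ for all $T$. On the complete module $\varpi\mathcal P[[\varpi u,\varpi a]]^n$, consider the equation
$$\psi=-\sum_T\mathrm{pp}_T\big(\varepsilon_T+\psi\circ(\mathrm{id}+\varepsilon_T)-\psi\big).$$
The linear operator $\psi\mapsto\psi\circ(\mathrm{id}+\varepsilon_T)-\psi$ is divisible by $\varpi^2$. So the equation has a solution $\psi_e$, by successive approximation.

The equation says that $(\mathrm{id}+\psi_e)\circ(\mathrm{id}+\varepsilon_T)$ has no principal part at $b_T$. Hence
$$\chi_{T,e}:=\Psi_e\circ\varphi_{T,e}^{-1}=(\mathrm{id}+\psi_e)\circ(\mathrm{id}+\varepsilon_T)\circ\Xi_{T,e}^{-1}$$
and its inverse are moderate over $\mathcal D_T$.

The maps $\Phi_\sigma$ and $J$ are moderate over $\mathcal H$. Over $\mathcal C_T$, they are obtained from the two maps in 5.3(b) by composing with $\chi_{T,1}^{-1}$ on the right, and with $\chi_{T,1}$ or $\chi_{T,p}$ on the left. So for $a\in\{\pm1\}^d$, their coefficients lie in $\mathcal D_T[1/s]$ for all $T$. Now apply 4.3. □

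## 6. The cube of signs

Over $\mathcal C_\infty$, the only non-integral ingredient of (5.4.1) is $\Theta$. We will construct a ring in which $\Theta$ can be treated as a lift of $\theta$.

**6.1 Moments.** In $\mathcal C_\infty[1/s]$ we have
$$\Theta=\sum_{j\ge0}\mu_jy^{-j-1},\qquad\mu_j=\sum_Ta_T\gamma_Tb_T^j .$$
For $T\subset B$, write $b_T=s(\beta_B+s^\kappa\delta_T)$ with $\delta_T\in\mathcal O$. Define linear forms over $\mathcal O$ by
$$L_{B,i}=\sum_{T\subset B}a_T\,s^m\gamma_T\,\delta_T^i\qquad(i\ge0).$$
Then
$$s^{m-j}\mu_j=\sum_B\sum_{i=0}^j\binom ji\beta_B^{j-i}s^{\kappa i}L_{B,i}.\tag{6.1.1}$$

**6.2 The ring $\mathcal A$.** Choose an $\mathbf F_p$-hyperplane in each block $B$, and let $\mathcal T_B$ be the set of lines in that hyperplane. Then $|\mathcal T_B|\ge m/p^2$. Let $Z$ be the set of $a\in\{\pm1\}^d$ with $a_T=1$ for all $T\notin\bigcup_B\mathcal T_B$. For a function $\chi$ on $Z$, put
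$$\Delta_B\chi=\sum_{(a_T)_{T\in\mathcal T_B}}\Big(\prod_{T\in\mathcal T_B}a_T\Big)\chi(a).$$
This is a function of the remaining signs.

Fix a constant $0<c<1$, to be specified in 7.1, and put $\varpi=s^{\lfloor cq\rfloor}$. Let $\mathcal A$ be the $\mathcal O$-algebra of functions $Z\to\mathcal O$ generated by
$$sL_{B,0},\qquad s^{\kappa i}L_{B,i}\quad(i\ge1),\qquad\varpi a_T.\tag{6.2.1}$$
It is finite over $\mathcal O$, and its elements are constant modulo $s$. So $\mathcal A$ is a complete local ring with residue field $k$. Its maximal ideal $\mathfrak m$ consists of its elements with values in $s\mathcal O$. By (6.1.1),
$$\mu_j\in s^{j-m-1}\mathfrak m\qquad\text{for }j>m.\tag{6.2.2}$$

**6.3 Lemma.** *For $\xi$ in a dense open subset $S^*$ of $S$, condition (4.1.1) holds and, for every block $B$,*

(a) *the function $\ell_B=L_{B,0}-\beta_B\hat\theta_m$ takes only unit values on $Z$;*

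(b) *$\Delta_B(1/\ell_B)$ is a unit.*

*Proof.* Let $T\subset B$. The factors of $P_T(b_T)$ correspond to the non-zero classes $\sigma\in G/T$. By (4.2.2), their leading terms are
$$s(\beta_B\sigma-\sigma^m)\quad(\sigma\notin B),\qquad(s\beta_B)^{\kappa+1}\big(V_0(\sigma)-\sigma V_0(\sigma_T)/\sigma_T\big)\quad(\sigma\in B).$$
The first expression depends only on $\sigma$ modulo $B$. So the residue of $s^m\gamma_T$ is a non-zero constant, depending only on $B$, times
$$\Gamma_T=\sigma_T^{-1}\prod_{0\neq\sigma\in B/T}\big(V_0(\sigma)-\sigma V_0(\sigma_T)/\sigma_T\big)^{-2}.$$

View $\Gamma_T$ as a rational function of $V_0$. The linear form $\sigma_TV_0(\sigma)-\sigma V_0(\sigma_T)$ is the rank two tensor $\sigma_T\otimes\sigma-\sigma\otimes\sigma_T$ in $k\otimes_{\mathbf F_p}B$. Up to a scalar, it depends only on the plane $T+\mathbf F_p\sigma$, and it determines that plane. Thus $\Gamma_T$ has one polar hyperplane for each plane in $B$ containing $T$.

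Take $\sigma\in B$ outside the chosen hyperplane, and $T\in\mathcal T_B$. Then $T$ is the only line of $\mathcal T_B$ in $T+\mathbf F_p\sigma$. So each $\Gamma_T$ with $T\in\mathcal T_B$ has a pole that the others do not have, and these functions are linearly independent. For general $V_0$, their values are therefore linearly independent over $\mathbf F_p$.

For such $V_0$, the residues of $L_{B,0}$ at the $2^{|\mathcal T_B|}$ choices of signs are distinct, since $p\neq2$. The residue of $\Delta_B(1/\ell_B)$ is then a sum of simple fractions in $\theta_m$ with distinct poles, hence is not identically zero. So (a) and (b) amount to the non-vanishing of finitely many non-zero rational functions of $(V_0,\theta_m)$. □

**6.4 Lemma.** *For every block $B$ and every $\chi\in\mathcal A$, the values of $\Delta_B\chi$ lie in $p^{2N}\mathcal O$.*

*Proof.* Put $D=|\mathcal T_B|$. Fix the signs outside $\mathcal T_B$, and write $a_T=1-2z_T$ for $T\in\mathcal T_B$. Then $\Delta_B$ kills every monomial in $z$ that omits one of the $D$ variables.

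Consider a product $\prod_iY_i^{r_i}$ of affine-linear forms in $z$ over $\mathcal O$, and expand it by the multinomial theorem. Let $\mathrm{dig}(r)$ be the sum of the $p$-adic digits of $r$. By Legendre's formula, a multinomial coefficient with top entry $r$ and $l$ non-zero bottom entries has $p$-adic order at least $(l-\mathrm{dig}(r))/(p-1)$. A term that involves all the variables has at least $D$ non-zero bottom entries in total. Hence
$$\mathrm{ord}_p\,\Delta_B\Big(\prod_iY_i^{r_i}\Big)\ge\frac{D-\sum_i\mathrm{dig}(r_i)}{p-1}.\tag{6.4.1}$$

We may assume that $\chi$ is a monomial in those generators (6.2.1) that belong to $B$, since the others are now constants. Let $r_0$, $r_i$ and $r_T$ be the exponents. If the explicit power of $s$ in $\chi$ is divisible by $p^{2N}$, we are done. Otherwise
$$r_0+\kappa\sum_{i\ge1}i\,r_i+\lfloor cq\rfloor\sum_Tr_T<4Nq .$$

Then $\sum_Tr_T=O(N)$. The number of $i$ with $r_i\neq0$ is $O(\sqrt{Nq/\kappa})=O(m/n^{3/2})$. Each $r_i$ is less than $q^2$, so $\mathrm{dig}(r_i)=O(n)$. The total digit sum is therefore $O(m/\sqrt n)$. As $D\ge m/p^2$, the right hand side of (6.4.1) exceeds $2N$ for large $n$. □

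**6.5 Proposition.** *For $\xi\in S^*$, there is an $\mathcal O$-linear map $\Lambda:\mathcal O^Z\to\mathcal O$ such that $\Lambda(1)$ is a unit and*
$$\Lambda\big(s^m(\mu_j-\hat\theta_j)\,\mathcal A\big)\subset p^{2N}\mathcal O\qquad(0\le j\le m).$$

*Proof.* Apply the Fourier transform on the $(m+1)$-st roots of unity:
$$R_B=\frac1{m+1}\sum_{j=0}^m\beta_B^{-j}s^{m-j}(\mu_j-\hat\theta_j),\qquad s^{m-j}(\mu_j-\hat\theta_j)=\sum_B\beta_B^jR_B .$$
By (6.1.1), we have $R_B\in\ell_B+\mathfrak m$. In particular, $R_B$ takes unit values. Define
$$\Lambda(\chi)=\sum_{a\in Z}\Big(\prod_Ta_T\Big)\frac{\chi(a)}{\prod_BR_B(a)}.$$
Then $\Lambda(1)\equiv\prod_B\Delta_B(1/\ell_B)$ modulo $s$. This is a unit by 6.3.

It remains to show that $\Lambda(R_B\chi)\in p^{2N}\mathcal O$ for $\chi\in\mathcal A$. Fix the signs outside $\mathcal T_B$. For $B'\neq B$, the function $\ell_{B'}$ is then a constant unit. So $R_{B'}$ agrees, on this face of the cube, with a unit of $\mathcal A$. Hence $\chi/\prod_{B'\neq B}R_{B'}$ agrees on the face with an element of $\mathcal A$. By 6.4, the face contributes a multiple of $p^{2N}$. □

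## 7. Main theorem on the characteristic of the deformation ring

**7.1 Proposition.** *For $\xi\in S^*$, the pair $(X_\xi,G)$ lifts to a local Artinian $W(k)$-algebra of characteristic $p^N$.*

*Proof.* We work over $\mathcal C_\infty$. Introduce variables $t_0,\dots,t_m$. In (5.4.1), replace $\Theta$ by $\Theta-\sum_jt_jy^{-j-1}$, leaving $\psi_1$ and $\psi_p$ unchanged. By 4.5, the resulting maps are moderate in $(u,a,t)$. So they differ from $\Phi_\sigma$ and $J$ by expressions $\sum_jt_jY_j$ with $Y_j$ moderate.

Now substitute the moderate forms $t_j=\mu_j-\hat\theta_j$, and call the results $\Phi^*_\sigma$ and $J^*$. They are given by (5.4.1), with $\Theta$ replaced by
$$\Theta^*=\sum_{j\le m}\hat\theta_jy^{-j-1}+\sum_{j>m}\mu_jy^{-j-1}.$$
None of this depends on the constant $c$ in 6.2. We choose $c$ small enough to serve for all the negligible series involved, and we view everything as a function of $a\in Z$.

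*Integrality.* Put $\mathcal R=\mathcal A\otimes_{\mathcal O}\mathcal C_\infty$. By (6.2.2), $\Theta^*$ lies in $\mathcal R$ and reduces to $\theta$ modulo $\mathfrak m$. Since $\varpi a_T\in\mathfrak m$, the negligible series lie in $s\mathcal R\langle u\rangle$. Hence $\Phi_\sigma^*$ and $J^*$ have components in $\mathcal R\langle u\rangle$. Modulo $\mathfrak m$, they are the maps $\bar\Phi_\sigma$ and $\bar J$ of 3.2. By construction,
$$\Phi^*_\sigma\circ\Phi^*_{\sigma'}=\Phi^*_{\sigma+\sigma'},\qquad\Phi^*_0=\mathrm{id},\qquad J^*\circ\Phi^*_\sigma=J^*.\tag{7.1.1}$$

*The ring $A$.* Let
$$\mathfrak a=\{\chi\in\mathcal A:\Lambda(\chi\mathcal A)\subset p^N\mathcal O\},\qquad A=\mathcal A/\mathfrak a .$$
The ideal $\mathfrak a$ contains $p^N$. It does not contain $p^{N-1}$, because $\Lambda(1)$ is a unit. So $A$ is local Artinian, with residue field $k$ and characteristic $p^N$.

*Removing the poles.* Let $\chi\in\mathcal A$ be the coefficient of $y^{-l}$ times a monomial in $u$, with $l>0$, in a component of $\Phi^*_\sigma$ or $J^*$. By 5.4, the corresponding coefficient of $\Phi_\sigma$ or $J$ vanishes on $Z$. Therefore
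$$\chi=\sum_{j=0}^m(\mu_j-\hat\theta_j)\,\chi_j,$$
where each $\chi_j$ is the corresponding coefficient of a moderate series.

Such a coefficient is an element of $\mathcal O[[\varpi a]]$, plus a polynomial in $a$ of bounded degree and of valuation at least $-O(q/n)$. As $\varpi$ divides $p$, we get $\chi_j\in p^{-C}\mathcal A$. By 6.5, $\Lambda(\chi\mathcal A)\subset p^{2N-C-1}\mathcal O$. So $\chi\in\mathfrak a$ for large $n$.

*The lifting.* Over $A$, the maps $\Phi^*_\sigma$ and $J^*$ are thus polynomial maps with coefficients in $A[[y]]$. By (7.1.1) and 3.3, $G$ acts on
$$A[[y,u]]/(J^*-\hat\phi).$$
By 3.3 and the formal inverse function theorem, this ring is $A[[u_0]]$, and the action lifts that of $G$ at the ramified point of $X_\xi$. Now apply 1.2. □

**7.2 Theorem.** *Let $p$ be odd, and let $n$ be even and sufficiently large. For all $\xi$ in a dense open subset of $S$, the pair $(X_\xi,G)$ lifts to an Artinian ring of characteristic $p^N$, but not to characteristic zero. Thus*
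$$\nu(X_\xi,G)=p^r\qquad\text{with}\qquad\lfloor p^{n/2}/n^4\rfloor\le r<\infty .$$

*Proof.* Intersect $S^*$ with the open set of 3.4, and apply 7.1. □

This is the main theorem of the introduction.

**7.3 Corollary.** *The pair $(X^\circ,G)$ lifts to characteristic zero. Its deformation ring contains $p$-power torsion that is not killed by $p^{N-1}$.*

*Proof.* Let $\mathcal M$ be the stack over $W(k)$ of curves of genus $g$ with a faithful $G$-action. It is Deligne–Mumford and of finite type, and its completed local rings are the rings $R_{X,\rho}$.

Specialization in $S$ gives specialization in $\mathcal M$. Indeed, over a curve in $S$, after an inseparable base change, the affine curves $\wp(w)=f_\xi(x)$ form a smooth family. All their projective models have the same genus $g\ge2$. So by stable reduction, after a further finite base change, the $X_\xi$ form a smooth family with $G$-action.

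Let $\mathcal N\subset\mathcal O_{\mathcal M}$ be the coherent ideal of $p$-power torsion. At the points given by 7.2, it is the unit ideal and $p^{N-1}\neq0$. So the closed support of $p^{N-1}\mathcal N$ contains the general $X_\xi$, and hence contains $X^\circ$.

For the first assertion, repeat sections 4 and 5 with $K+m+1$ in place of $K$. The estimates there only use (4.2.1). Now $v(\gamma_T)=1$, so $\Theta\in s\,\mathcal C_\infty$ for $a=(1,\dots,1)$. By 5.4, $\Phi_\sigma$ and $J$ have coefficients in
$$\mathcal C_\infty\cap\mathcal O[[y]][1/s]=\mathcal O[[y]].$$
As at the end of 7.1, every $X_\xi$ with $\theta=0$ that satisfies (4.1.1) lifts to $\mathcal O$. These curves specialize to $X^\circ$, so $X^\circ$ lies in the closure of the generic fibre of $\mathcal M$. □

## References

[BLRS] A. R. Behera, N. Limaye, V. Ramanathan, S. Srinivasan, *New bounds for the Ideal Proof System in positive characteristic*, arXiv:2506.16397.

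[BM] J. Bertin, A. Mézard, *Déformations formelles des revêtements sauvagement ramifiés de courbes algébriques*, Invent. Math. 141 (2000), 195–238.

[C] G. Cornelissen, *Lifting an automorphism group to finite characteristic*, in: G. Cornelissen, F. Oort (eds.), Problems from the workshop on Automorphisms of Curves (Leiden, August, 2004), Rend. Sem. Mat. Univ. Padova 113 (2005), 129–177; arXiv:math/0411059, Chapter 3.

[CK] G. Cornelissen, F. Kato, *Equivariant deformation of Mumford curves and of ordinary curves in positive characteristic*, Duke Math. J. 116 (2003), 431–470.

[CM] G. Cornelissen, A. Mézard, *Relèvements des revêtements de courbes faiblement ramifiés*, Math. Z. 254 (2006), 239–255.

[FSTW] M. Forbes, A. Shpilka, I. Tzameret, A. Wigderson, *Proof complexity lower bounds from algebraic circuit complexity*, arXiv:1606.05050.

[FP] J. Fresnel, M. van der Put, *Rigid analytic geometry and its applications*, Birkhäuser, 2004.

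[GM] B. Green, M. Matignon, *Liftings of Galois covers of smooth curves*, Compositio Math. 113 (1998), 237–272.

[H] T. Hayashi, *The Strong Oort Conjecture in odd characteristic*, arXiv:2612.26207.

[IPS] R. Impagliazzo, P. Pudlák, J. Sgall, *Lower bounds for the polynomial calculus and the Gröbner basis algorithm*, Comput. Complexity 8 (1999), 127–144.

[KR] J. Kalita, A. Ray, *The local lifting conjecture for dihedral groups of order $2p^n$*, arXiv:2611.29297.

[LT] J. Lubin, J. Tate, *Formal complex multiplication in local fields*, Ann. of Math. 81 (1965), 380–387.

[Mar] J.-M. Maranda, *On $\mathfrak P$-adic integral representations of finite groups*, Canad. J. Math. 5 (1953), 344–355.

[Mat] M. Matignon, *$p$-groupes abéliens de type $(p,\dots,p)$ et disques ouverts $p$-adiques*, Manuscripta Math. 99 (1999), 93–109.

[MPT] M. Matignon, G. Pagot, D. Turchetti, *On the arithmetic and geometry of spaces $L_{m+1,n}$*, arXiv:2503.19533.

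[OW] A. Obus, S. Wewers, *Cyclic extensions and the local lifting problem*, Ann. of Math. 180 (2014), 233–284.

[Pa] G. Pagot, *$\mathbf F_p$-espaces vectoriels de formes différentielles logarithmiques sur la droite projective*, J. Number Theory 97 (2002), 58–94.

[Po] F. Pop, *The Oort conjecture on lifting covers of curves*, Ann. of Math. 180 (2014), 285–322.

[SOS] T. Sekiguchi, F. Oort, N. Suwa, *On the deformation of Artin–Schreier to Kummer*, Ann. Sci. École Norm. Sup. 22 (1989), 345–375.
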